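# Partition genericity at every level of the jump hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monin and Patey proved five basis theorems for infinite subsets of partition generic sets. We determine how they extend to the $\alpha$-th jump of the subset, for every computable ordinal $\alpha$. At zero and at limit levels, all five hold simultaneously, with genericity relativized to $\emptyset^{(\alpha)}$. At successor levels, three of them hold with genericity relativized to a PA degree over $\emptyset^{(\alpha)}$, and the other two fail for every oracle. At every level the condition on the oracle is necessary as well as sufficient.

## 1. Introduction

A nonempty class $L\subseteq 2^\omega$ is *partition regular* if it is closed under supersets and, whenever a finite union belongs to $L$, so does one of its parts. A set $A\subseteq\omega$ is *$Z$-partition generic* if it belongs to every $\Pi^0_2(Z)$ partition regular class of infinite sets. We omit $Z$ when $Z=\emptyset$. Examples are the sets that are Kurtz random or co-hyperimmune relative to $Z$ [11]. A function is *$Z$-hyperimmune* if no $Z$-computable function majorizes it.

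### Previous results

**Theorem (Monin and Patey [11, Theorem 1.1]).** *Let $A$ be partition generic. Each of the following is achieved by some infinite $H\subseteq A$.*

1. *$H$ does not compute a given noncomputable set.*
2. *A given non-c.e. set $B$ is not c.e. in $H$, provided $A$ is $B$-partition generic.*
3. *A given hyperimmune function $f$ is $H$-hyperimmune, provided $A$ is $f$-partition generic.*
4. *$H$ is not of PA degree.*
5. *$H$ computes no set of positive effective Hausdorff dimension.*

To my knowledge this is still the strongest basis theorem for partition generic sets. Harrison-Trainor, Liu and Lutz [3] have since proved (1) and (4) for sets of positive lower density. These statements do not concern the jumps of $H$.

Iterated jumps have been controlled for the pigeonhole principle, where $H$ may lie in either $A$ or its complement $\overline A$. In that setting Monin and Patey [9, 10] proved cone avoidance for iterated jumps and for arithmetic and hyperarithmetic reducibility. Le Houérou, Levy Patey and Mimouni [6] obtained finer results for arithmetical $A$. The pigeonhole theorems do not let one prescribe the side containing $H$.

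### New results

Write $Z\gg U$ if $Z$ has PA degree over $U$. Throughout, $\alpha<\omega_1^{CK}$. Call $Z$ **$\alpha$-adequate** if

- $\alpha$ is zero or a limit, and $Z\ge_T\emptyset^{(\alpha)}$; or
- $\alpha$ is a successor, and $Z\gg\emptyset^{(\alpha)}$.

**Theorem 1.** *Let $Z$ be $\alpha$-adequate. Fix countable, possibly empty, families $\mathcal C$ of sets not computable in $\emptyset^{(\alpha)}$, $\mathcal B$ of sets not c.e. in $\emptyset^{(\alpha)}$, and $\mathcal F$ of $\emptyset^{(\alpha)}$-hyperimmune functions. Suppose that $A$ is $Z$-partition generic, and is $(Z\oplus W)$-partition generic for each $W\in\mathcal B\cup\mathcal F$. Then there is one infinite $H\subseteq A$ such that*

1. *no member of $\mathcal C$ is computable in $H^{(\alpha)}$;*
2. *no member of $\mathcal B$ is c.e. in $H^{(\alpha)}$;*
3. *every member of $\mathcal F$ is $H^{(\alpha)}$-hyperimmune;*

*and, if $\alpha$ is zero or a limit,*

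4. *$H^{(\alpha)}$ is not of PA degree over $\emptyset^{(\alpha)}$;*
5. *$H^{(\alpha)}$ computes no set of positive effective Hausdorff dimension relative to $\emptyset^{(\alpha)}$.*

The case $\alpha=0$, $Z=\emptyset$ already strengthens the Monin–Patey theorem, because one subset meets countably many requirements of all five kinds. This has no pigeonhole analogue. If $A$ is bi-hyperimmune, every infinite subset of $A$ or $\overline A$ computes a function majorizing one of their two principal functions.

The next two theorems show that neither the condition on $Z$ nor the restriction in (4) and (5) can be relaxed.

**Theorem 2.** *For every $\alpha$ and $Z$, the following are equivalent.*

- (a) *$Z$ is $\alpha$-adequate.*
- (b) *For every $C\not\le_T\emptyset^{(\alpha)}$, every $Z$-partition generic set has an infinite subset $H$ with $C\not\le_T H^{(\alpha)}$.*
- (c) *Every $Z$-partition generic set has an infinite subset $H$ with $\emptyset^{(\alpha+1)}\not\le_T H^{(\alpha)}$.*

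For example, there is a $\emptyset'$-partition generic set all of whose infinite subsets are high.

**Theorem 3.** *For every $Z$ there is a $Z$-partition generic set $A$ such that $H^{(\alpha)}\gg\emptyset^{(\alpha)}$ for every infinite $H\subseteq A$ and every successor $\alpha$. In particular, each such $H^{(\alpha)}$ computes a set that is Martin-Löf random relative to $\emptyset^{(\alpha)}$.*

We also obtain limit-level versions of Liu's pigeonhole theorems [7, 8], which appear to be new.

**Corollary 4.** *For every set $A$ and every computable limit ordinal $\lambda$, there is an infinite subset $H$ of $A$ or $\overline A$ satisfying (4) and (5) of Theorem 1 with $\alpha=\lambda$.*

The proof of Theorem 1 has two main steps. A Baire category argument refines a Mathias reservoir while preserving countably many forms of genericity (Lemma 3.1). A separate construction arranges that $H^{(\alpha)}\le_T H\oplus P$ for a suitable oracle $P$ (Proposition 4.1). The main forcing argument therefore only has to handle $\Sigma^0_1$ and $\Pi^0_1$ statements.

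## 2. Ideals and targets

We use the following standard facts; see [2, 4].

- By compactness, $\Pi^0_1(P)$ predicates are uniformly closed under existential and universal quantification over $2^\omega$.
- Let $\mathrm{DNC}_2(U)$ be the $\Pi^0_1(U)$ class of all $g\in2^\omega$ such that $g(j)\ne\Phi_j^U(j)$ whenever the latter converges. Then $Z\gg U$ if and only if $Z$ computes such a $g$, and this implies $Z\ge_T U$. The oracle $U\oplus g$ computes a member of any nonempty $\Pi^0_1(U)$ class, uniformly in an index for the class.
- Every nonempty $\Pi^0_1(U)$ class has a member $Y$ with $(U\oplus Y)'\le_T U'$, uniformly. If $C\not\le_T U$, it also has a member $Y$ with $C\not\le_T U\oplus Y$. These are the low and cone avoidance basis theorems.

### Ideals

A class is *hereditary* if it is closed under subsets. If $K$ is closed and hereditary and $Y\notin K$, then some finite subset of $Y$ is not in $K$. Thus the hereditary $\Pi^0_1(P)$ classes are exactly those obtained by forbidding a $P$-c.e. family of finite subsets. They have an effective listing $(K_e^P)$, uniform in $P$. Put
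$$K\vee L=\{Y\cup Y^*:Y\in K,\ Y^*\in L\},$$
and let $K^{[k]}$ be the class of unions of at most $k$ members of $K$. Both operations uniformly preserve hereditary $\Pi^0_1(P)$ classes.

A *$P$-ideal* is a hereditary $\Sigma^0_2(P)$ class $I$ that is closed under finite unions, contains all finite sets, and omits $\omega$. We always write $I=\bigcup_k I_k$, where the $I_k$ are increasing, hereditary and uniformly $\Pi^0_1(P)$. The ideal of finite sets is $\mathrm{Fin}$. Taking complements of classes, we see that $A$ is $P$-partition generic if and only if it belongs to no $P$-ideal. Ideals of this kind were used in Mathias forcing by Dorais [1].

A class $K$ *covers modulo $I$* if $\omega\in I_k\vee K^{[k]}$ for some $k$. If finitely many hereditary classes each cover modulo $I$, so does their intersection: take a common refinement of the covers.

If a hereditary $\Pi^0_1(P)$ class $K$ does not cover modulo a $P$-ideal $I$, then
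$$I+K=\bigcup_k\bigl(I_k\vee K^{[k]}\bigr)$$
is a $P$-ideal containing $I$ and $K$.

**Lemma 2.1.** *$A$ is $P$-partition generic if and only if every hereditary $\Pi^0_1(P)$ class containing $A$ covers modulo $\mathrm{Fin}$.*

*Proof.* If $A\in K$ and $K$ does not cover, then $A$ belongs to the $P$-ideal $\mathrm{Fin}+K$. Conversely, if $A$ belongs to a $P$-ideal $I$, then it belongs to some $I_k$, and $I_k$ does not cover. ∎

### Targets

The next definitions treat hyperimmunity and non-enumerability together. The use of classes of pairs comes from [11, Sections 4–5].

A *target* is a pair $\tau=(E,\mathcal S)$, where $E\subseteq\omega$ and $\mathcal S$ is a family of computable sets. An oracle $P$ *preserves* $\tau$ if every hereditary $\Pi^0_1(P)$ class containing $E$ contains a member of $\mathcal S$. Identifying $\omega^2$ with $\omega$, define
$$\tau_0=(\emptyset,\{\emptyset\}),\qquad
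\tau_B=(\overline B,\{\{x\}:x\in B\}),\qquad
\tau_f=(E_f,\{\{n\}\times\omega:n\in\omega\}),$$
where $E_f=\{(n,v):v<f(n)\}$. Every oracle preserves $\tau_0$.

**Lemma 2.2.** *$P$ preserves $\tau_B$ if and only if $B$ is not $P$-c.e. It preserves $\tau_f$ if and only if $f$ is $P$-hyperimmune.*

*Proof.* If $B$ is $P$-c.e., the class of subsets of $\overline B$ witnesses that $P$ does not preserve $\tau_B$. Conversely, if $K$ is any witness, then $B=\{x:\{x\}\notin K\}$ is $P$-c.e.

If $g\le_T P$ majorizes $f$, the class of subsets of $E_g$ witnesses that $P$ does not preserve $\tau_f$. Conversely, if $K$ is any witness, then $P$ can find $g(n)$ with $\{n\}\times[0,g(n))\notin K$. Since $E_f\in K$, we have $g(n)>f(n)$. ∎

A *$P$-relation* is a $\Pi^0_1(P)$ class $R\subseteq2^\omega\times2^\omega$ that is hereditary in both coordinates. These too have a uniform listing $(R_e^P)$. Write
$$R(S)=\{Y:(Y,S)\in R\},\qquad R(\mathcal S)=\bigcup_{S\in\mathcal S}R(S).$$
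From now on, $\mathcal T$ denotes a countable family of targets containing $\tau_0$.

**Definition.** Let $I$ be a $P$-ideal. A set $X$ is *$\mathcal T$-generic over $(P,I)$* if, for every $(E,\mathcal S)\in\mathcal T$ and every $P$-relation $R$,
$$X\in R(E)\quad\Longrightarrow\quad R(\mathcal S)\text{ covers modulo }I.$$

For $\tau_0$ this says that every hereditary $\Pi^0_1(P)$ class containing $X$ covers modulo $I$. In particular, $X\notin I$.

**Lemma 2.3.** *Suppose $X$ is $\mathcal T$-generic over $(P,I)$, $J\supseteq I$ is a $P$-ideal, and $N\in J$ is $P$-computable. Then $X\setminus N$ is $\mathcal T$-generic over $(P,J)$.*

*Proof.* Suppose $X\setminus N\in R(E)$. Apply the hypothesis to the $P$-relation $\{(Y,S):(Y\setminus N,S)\in R\}$. Removing $N$ from each set in the resulting cover gives a cover modulo $J$ by members of $R(\mathcal S)$. ∎

The oracle $Z$ in Theorem 1 may compute the sets we want to avoid. The next lemma replaces it with a suitable one.

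**Lemma 2.4.** *Let $Z$ be $\alpha$-adequate and put $U=\emptyset^{(\alpha)}$. Suppose that, for each $(E,\mathcal S)\in\mathcal T$, the oracle $U$ preserves $(E,\mathcal S)$ and $A$ is $(Z\oplus E)$-partition generic. Let $\mathcal C$ be a countable family of sets not computable in $U$. Then there is an $\alpha$-adequate $P$, computing no member of $\mathcal C$, such that $A$ is $\mathcal T$-generic over $(P,\mathrm{Fin})$. If $\alpha$ is zero or a limit, we can take $P=U$.*

*Proof.* Put $Q_0=\mathrm{DNC}_2(U)$ if $\alpha$ is a successor, and $Q_0=\{U\}$ otherwise. In both cases all members of $Q_0$ are $\alpha$-adequate, and every nonempty $\Pi^0_1(U)$ subclass of $Q_0$ has a $Z$-computable member.

We build a decreasing sequence of such subclasses, meeting one requirement at a time, and take $P$ in the intersection. Let $Q$ be the current class.

*Requirement: $\Phi^P\ne C$, where $C\in\mathcal C$.* For some $x$, the class
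$$\{P\in Q:\neg(\Phi^P(x){\downarrow}=C(x))\}$$
is nonempty. Otherwise $U$ could compute $C(x)$ by searching for a value to which $\Phi^P(x)$ converges for all $P\in Q$. Pass to this class.

*Requirement: $A\notin R_e^P(E)$, or $R_e^P(\mathcal S)$ covers modulo $\mathrm{Fin}$, where $(E,\mathcal S)\in\mathcal T$.* If the first alternative holds for some $P\in Q$, it holds on a clopen neighbourhood of $P$. Intersect $Q$ with that neighbourhood.

Otherwise choose a $Z$-computable $P_0\in Q$. The class $R_e^{P_0}(E)$ is hereditary and $\Pi^0_1(Z\oplus E)$, and it contains $A$. By Lemma 2.1 there is $k$ such that
$$L=\{S:\exists P\in Q\ \ \omega\in\mathrm{Fin}_k\vee R_e^P(S)^{[k]}\}$$
contains $E$. The class $L$ is hereditary and $\Pi^0_1(U)$, so it contains some $S\in\mathcal S$. Since $S$ is computable, the oracles $P\in Q$ witnessing $S\in L$ form a nonempty $\Pi^0_1(U)$ class. Pass to it. ∎

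## 3. A simultaneous basis theorem

**Lemma 3.1 (Refinement).** *Let $X$ be $\mathcal T$-generic over $(P,I)$. Let $K$ be a hereditary $\Pi^0_1(P)$ class that covers modulo $I$. Then there are a $P$-ideal $J\supseteq I$ and a subset $X^*\subseteq X$ such that $X^*\in K$ and $X^*$ is $\mathcal T$-generic over $(P,J)$.*

*Proof.* Choose $m$ such that
$$Q_0=\{(Y_1,\dots,Y_m)\in K^m:\omega\setminus(Y_1\cup\dots\cup Y_m)\in I_m\}$$
is nonempty. In this proof, a *subclass* is always nonempty and $\Pi^0_1(P)$. For a subclass $Q$ of $Q_0$, put
$$\pi_i(Q)=\{Y:\exists(Y_1,\dots,Y_m)\in Q\ \ Y\subseteq Y_i\}.$$
This is a hereditary $\Pi^0_1(P)$ class.

We claim that there are $i$, a subclass $Q\subseteq Q_0$ and a $P$-ideal $J\supseteq I$ such that
$$\pi_i(Q^*)\text{ covers modulo }J\text{ for every subclass }Q^*\subseteq Q. \tag{3.1}$$
Suppose not, and put $J^0=I$. For $i=1,\dots,m$ in turn, choose a subclass $Q_i\subseteq Q_{i-1}$ such that $\pi_i(Q_i)$ does not cover modulo $J^{i-1}$, and put $J^i=J^{i-1}+\pi_i(Q_i)$. Every coordinate of a tuple in $Q_m$ then belongs to $J^m$. Hence $\omega\in J^m$, a contradiction.

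Fix $i,Q,J$ as in (3.1). Consider a target $(E,\mathcal S)\in\mathcal T$ and a $P$-relation $R$ such that $R(\mathcal S)$ does not cover modulo $J$. The class
$$O=\{(Y_1,\dots,Y_m)\in Q:X\cap Y_i\notin R(E)\}$$
is open in $Q$. We show that it is dense in $Q$.

Suppose a nonempty relatively clopen $Q^*\subseteq Q$ misses $O$. Then $X\cap Y\in R(E)$ for every $Y\in\pi_i(Q^*)$. By (3.1), there is $k$ with $\omega\in J_k\vee\pi_i(Q^*)^{[k]}$. Intersecting this cover with $X$ gives
$$X\in J_k\vee R(E)^{[k]}.$$
Define a $P$-relation $R^*$ by $R^*(S)=J_k\vee R(S)^{[k]}$. Since $X\in R^*(E)$, the class $R^*(\mathcal S)$ covers modulo $I$. Each of its members is a union of a member of $J$ and finitely many members of $R(\mathcal S)$. Thus $R(\mathcal S)$ covers modulo $J$, a contradiction.

There are only countably many classes $O$ to consider. By the Baire category theorem, some tuple in $Q$ lies in all of them. Take $X^*=X\cap Y_i$ for this tuple. ∎

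For a finite set $\sigma$ and any set $X$, write
$$[\sigma,X]=\{G:\sigma\subseteq G\subseteq\sigma\cup X\}.$$
An open class is *$I$-dense* if it meets $[\sigma,X]$ for every finite $\sigma$ and every $X\notin I$. It is then $J$-dense for every $J\supseteq I$.

A *trace* of a class $T\subseteq2^\omega$ is a sequence $(s_n)$ in which $s_n$ is the length-$n$ initial segment of some member of $T$.

**Proposition 3.2.** *Let $X_0$ be $\mathcal T$-generic over $(P,I)$. Let $\mathcal O$ be a countable family of $I$-dense open classes, and let $\mathcal C$ be a countable family of sets not computable in $P$. There is an infinite $H\subseteq X_0$ in $\bigcap\mathcal O$ such that*

- (i) *$H\oplus P$ computes no member of $\mathcal C$;*
- (ii) *$H\oplus P$ preserves every member of $\mathcal T$;*
- (iii) *a $\Pi^0_1(P)$ class with no $P$-computable trace has no $(H\oplus P)$-computable trace.*

*Proof.* A *condition* is a triple $(\sigma,X,J)$, where $\sigma$ is finite, $J\supseteq I$ is a $P$-ideal, and $X$ is $\mathcal T$-generic over $(P,J)$. A condition $(\sigma^*,X^*,J^*)$ *extends* it if $[\sigma^*,X^*]\subseteq[\sigma,X]$ and $J^*\supseteq J$. A condition *forces* a property if all members of $[\sigma,X]$ have that property.

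Starting with $(\emptyset,X_0,I)$, we build a sequence of extensions, forcing one requirement at a time. By compactness some $H$ lies in all the classes $[\sigma,X]$ so obtained. We use two ways of extending $(\sigma,X,J)$.

**Move 1.** *If an open class $O$ meets $[\sigma,X]$, we can force $H\in O$.*

Take $G\in O\cap[\sigma,X]$. Choose $n$ above all elements of $\sigma$ so that every set agreeing with $G$ below $n$ is in $O$. By Lemma 2.3, $(G\cap[0,n),X\setminus[0,n),J)$ is the required extension.

Since $X\notin I$, Move 1 handles each member of $\mathcal O$ and each requirement $|H|\ge n$.

For a class $V$, put $V_\sigma=\{Y:[\sigma,Y]\subseteq V\}$. This class is hereditary. If $V$ is $\Pi^0_1(P)$, then so is $V_\sigma$, uniformly.

**Move 2.** *If $V^1,\dots,V^r$ are $\Pi^0_1(P)$ classes and $\bigcup_j V^j_\sigma$ covers modulo $J$, we can force $H\in V^j$ for some $j$.*

For this, apply Lemma 3.1 to $\bigcup_jV^j_\sigma$ and keep $\sigma$ unchanged.

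We now meet the remaining requirements. The arguments for (i) and (iii) follow [11, Section 3].

(i) Fix $C\in\mathcal C$ and a functional $\Phi$. If $\Phi^{G\oplus P}(x){\downarrow}\ne C(x)$ for some $x$ and some $G\in[\sigma,X]$, use Move 1.

Otherwise $X$ belongs to the hereditary $\Pi^0_1(P)$ class $K$ of all $Y$ such that no two computations $\Phi^{G\oplus P}(x)$, with the same input $x$ and with $G\in[\sigma,Y]$, converge to different values. So $\omega\in J_k\vee K^{[k]}$ for some $k$. The tuples witnessing this form a nonempty $\Pi^0_1(P)$ class. By the cone avoidance basis theorem, there are $Y_1,\dots,Y_k\in K$ that cover $\omega$ modulo $J$ and satisfy $C\not\le_T P\oplus Y_1\oplus\dots\oplus Y_k$.

For each $j$ there is $x_j$ such that no $G\in[\sigma,Y_j]$ has $\Phi^{G\oplus P}(x_j){\downarrow}=C(x_j)$. Otherwise, since $Y_j\in K$, the oracle $P\oplus Y_j$ could compute $C(x)$ by searching for a finite $G\in[\sigma,Y_j]$ giving a convergent computation. Apply Move 2 with
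$$V^j=\{G:\neg(\Phi^{G\oplus P}(x_j){\downarrow}=C(x_j))\}.$$

(ii) Fix $(E,\mathcal S)\in\mathcal T$ and an index $e$. Put $V^S=\{G:S\in K_e^{G\oplus P}\}$. Then $R(S)=V^S_\sigma$ defines a $P$-relation. If $X\notin R(E)$, Move 1 forces $E\notin K_e^{H\oplus P}$.

Otherwise $R(\mathcal S)$ covers modulo $J$. A cover involves only finitely many $S\in\mathcal S$, and each corresponding $V^S$ is $\Pi^0_1(P)$ because $S$ is computable. Move 2 forces $S\in K_e^{H\oplus P}$ for one of them.

(iii) Fix a functional $\Phi$ and a $\Pi^0_1(P)$ class $T$ with no $P$-computable trace. Call a binary string *dead* if no member of $T$ extends it. The dead strings form a $P$-c.e. set. For each string $s$, put
$$V^s=\{G:\neg(\Phi^{G\oplus P}(|s|){\downarrow}=s)\}.$$
If $X\notin V^s_\sigma$ for some dead $s$, Move 1 forces $\Phi^{H\oplus P}$ to output $s$, so it is not a trace of $T$.

Otherwise the hereditary $\Pi^0_1(P)$ class $\bigcap_{s\text{ dead}}V^s_\sigma$ contains $X$, and so covers modulo $J$. Hence there is one $k$ such that
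$$\omega\in J_k\vee(V^s_\sigma)^{[k]} \tag{3.2}$$
for all dead $s$. The strings for which (3.2) fails form a $P$-c.e. set with no dead member. Since $T$ has no $P$-computable trace, this set contains no string of some length $n$.

Thus every $V^s_\sigma$ with $|s|=n$ covers modulo $J$, and so does their intersection. Move 2, applied to $\bigcap_{|s|=n}V^s$, forces $\Phi^{H\oplus P}(n)$ not to be a string of length $n$. ∎

## 4. Computing iterated jumps from a join

Fix a notation for $\alpha$. It supplies notations for all $\beta\le\alpha$, and a computable fundamental sequence $(\beta_n)$ for each limit $\lambda\le\alpha$. We take $H^{(\lambda)}=\bigoplus_nH^{(\beta_n)}$. The Turing degrees of the jumps do not depend on these choices [12].

A **$\beta$-system** $(P,I,D,\mathcal O,\Theta)$ consists of

- an oracle $P$ and a $P$-ideal $I$;
- a $P$-computable set $D$ with $\overline D\in I$;
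- a countable family $\mathcal O$ of $I$-dense open classes;
- a Turing functional $\Theta$ such that $\Theta^{H\oplus P}(m,\cdot)=H^{(\beta)}$ whenever $H\in\bigcap\mathcal O$ and $H\setminus[0,m)\subseteq D$.

A *code* for the system consists of indices for $I$ and $D$ relative to $P$, together with an index for $\Theta$. No effectiveness is required of $\mathcal O$. The oracle of a system can always be replaced by one that computes it.

**Proposition 4.1.** *Every $\alpha$-adequate set is the oracle of an $\alpha$-system.*

The successor step of the proof adapts the $\mathcal M$-cohesive and $\mathcal M$-minimal largeness classes of [10, Section 2]. The additional ingredient is the set $D$, which lets $H\oplus P$ verify that $H$ stays inside a reservoir. It comes from the following lemma.

**Lemma 4.2.** *Let $I$ be a $P$-ideal. Let $N_0\supseteq N_1\supseteq\cdots$ be uniformly $P$-computable sets, none of them in $I$. Uniformly in these data, there are a $P$-ideal $J\supseteq I$, a $P$-computable set $D\subseteq N_0$, and a $P$-computable function $b$ such that $\overline D\in J$ and $D\setminus[0,b(n))\subseteq N_n$ for all $n$.*

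*Proof.* Since $N_n\setminus[0,n)\notin I$, the oracle $P$ can find a finite $F_n\subseteq N_n\setminus[0,n)$ with $F_n\notin I_n$. The set $D=\bigcup_nF_n$ is $P$-computable and is not in $I$. Put $J=\{Y:Y\cap D\in I\}$, and let $b(n)$ exceed all elements of $\bigcup_{j<n}F_j$. ∎

**Lemma 4.3 (Successor step).** *Let $(U,I,D,\mathcal O,\Theta)$ be a $\beta$-system, let $g\in\mathrm{DNC}_2(U')$, and put $P=U'\oplus g$. There is a $(\beta+1)$-system with oracle $P$ whose ideal contains $I$. Its code can be computed from a code for the given system.*

*Proof.* A *Scott set* is a Turing ideal that contains a member of every nonempty class that is $\Pi^0_1$ in one of its elements. By the uniform low basis theorem, there is a listing $M=(M_i)$ of a Scott set containing $U$ such that a fixed functional computes $(U\oplus M)'$ from $U'$; see [10, Section 2].

For a binary string $s$, put
$$N_s=D\cap\bigcap_{s(i)=1}M_i\cap\bigcap_{s(i)=0}\overline{M_i}.$$
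Since $D\notin I$, the strings $s$ with $N_s\notin I$ form an infinite tree. The statement $N_s\in I$ is $\Sigma^0_2(U\oplus M)$, so this tree is co-c.e. in $U'$. Hence $P$ uniformly computes a path $p$ through it. Write $N_n$ for $N_{p\restriction n}$.

The sets $N_n$ are decreasing subsets of $D$. They belong to the Scott set and are not in $I$. Each $M_i$ contains $N_{i+1}$ or is disjoint from it. Moreover, $P$ uniformly decides $\Pi^0_1$ statements about $U\oplus N_n$.

Call a hereditary $\Pi^0_1(U)$ class *small* if it contains no $N_n$. Let $I^*$ be the union of the small classes.

*Claim: $I^*$ is a $P$-ideal containing $I$.* Each $I_k$ is small, and no small class contains $\omega$. The definition
$$Y\in I^*\iff\exists e\,\bigl[Y\in K_e^U\ \wedge\ \forall n\ N_n\notin K_e^U\bigr]$$
is $\Sigma^0_2(P)$, since $P$ decides whether $N_n\in K_e^U$.

It remains to show that $K\vee L$ is small when $K$ and $L$ are. Suppose $N_n=Y\cup Y^*$ with $Y\in K$ and $Y^*\in L$. Such pairs form a nonempty $\Pi^0_1(U\oplus N_n)$ class, so we may assume that $Y=M_i$ for some $i$. For $r>\max(n,i)$, either $N_r\subseteq Y$ or $N_r\subseteq N_n\setminus Y\subseteq Y^*$. This contradicts the smallness of $K$ or of $L$, and proves the claim.

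Apply Lemma 4.2 to $I^*$ and $(N_n)$. We obtain a $P$-ideal $J\supseteq I^*$, a set $D^*\subseteq D$ and a function $b$. For $e,m\in\omega$, let $O_{e,m}$ be the open class of all $H$ satisfying at least one of the following:

- (A) $\Phi_e^{H\oplus U}(e)$ converges.
- (B) For some $n$ and some $t\ge\max(m,b(n))$, the computation $\Phi_e^{G\oplus U}(e)$ diverges for all $G\in[H\cap[0,t),N_n]$.

To see that $O_{e,m}$ is $J$-dense, fix a finite $\sigma$ and $X\notin J$. Consider the hereditary $\Pi^0_1(U)$ class
$$K=\{Y:\forall G\in[\sigma,Y]\ \ \Phi_e^{G\oplus U}(e){\uparrow}\}.$$
If $X\notin K$, some member of $[\sigma,X]$ satisfies (A). If $X\in K$, then $K$ is not small, so $N_n\in K$ for some $n$. In this case $\sigma$ itself satisfies (B), with any sufficiently large $t$.

Let $\mathcal O^*$ consist of the members of $\mathcal O$ and all the $O_{e,m}$. Suppose $H\in\bigcap\mathcal O^*$ and $H\setminus[0,m)\subseteq D^*$. Given $e$ and $m$, the oracle $H\oplus P$ can search for a witness to (A) or (B), and the search terminates. If it finds $n,t$ as in (B), then
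$$H\setminus[0,t)\subseteq D^*\setminus[0,b(n))\subseteq N_n.$$
So $H\in[H\cap[0,t),N_n]$, and $\Phi_e^{H\oplus U}(e)$ diverges.

Thus $H\oplus P$ computes $(H\oplus U)'$, uniformly in $m$. Since $D^*\subseteq D$, we also have $H^{(\beta)}=\Theta^{H\oplus U}(m,\cdot)$. Combining these gives a functional $\Theta^*$ with $(\Theta^*)^{H\oplus P}(m,\cdot)=H^{(\beta+1)}$.

The required system is $(P,J,D^*,\mathcal O^*,\Theta^*)$. All indices were obtained uniformly from the given code. ∎

**Lemma 4.4 (Limit step).** *Let $(\beta_n)$ be the fundamental sequence of $\lambda$. Suppose $(P_n,I^n,D_n,\mathcal O_n,\Theta_n)$ are $\beta_n$-systems with a computable sequence of codes, and $I^0\subseteq I^1\subseteq\cdots$. Then there is a $\lambda$-system with oracle $P=\bigoplus_nP_n$ whose ideal contains every $I^n$. Its code can be computed from an index for the sequence of codes.*

*Proof.* The union $I=\bigcup_nI^n$ is a $P$-ideal. The sets $N_n=D_0\cap\dots\cap D_n$ have complements in $I$, so they are not in $I$. Take $J,D,b$ from Lemma 4.2, and put $\mathcal O=\bigcup_n\mathcal O_n$. Every member of $\mathcal O$ is $J$-dense.

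Suppose $H\in\bigcap\mathcal O$ and $H\setminus[0,m)\subseteq D$. Then every element of $H$ that is at least $\max(m,b(n))$ lies in $D_n$. Hence
$$H^{(\beta_n)}=\Theta_n^{H\oplus P_n}(\max(m,b(n)),\cdot).$$
This computes $H^{(\lambda)}$ from $H\oplus P$, uniformly in $m$. ∎

*Proof of Proposition 4.1.* There is a $0$-system with oracle $P_0=\emptyset$, ideal $\mathrm{Fin}$, set $D=\omega$, and no open requirements. By effective transfinite recursion, Lemmas 4.3 and 4.4 give $\beta$-systems for all $\beta\le\alpha$. Their ideals increase with $\beta$, and their codes are computable from the notations. Write $P_\beta$ for their oracles. At successor steps, choose $g$ by the uniform low basis theorem, so that $P_{\beta+1}'\le_T P_\beta''$ uniformly.

A second effective transfinite recursion shows that $P_\beta'\le_T\emptyset^{(\beta+1)}$, uniformly in $\beta$. At successors we have $P_{\beta+1}'\le_T P_\beta''\le_T\emptyset^{(\beta+2)}$. At limits we take jumps in
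$$P_\lambda=\bigoplus_nP_{\beta_n}\le_T\bigoplus_n\emptyset^{(\beta_n+1)}\le_T\emptyset^{(\lambda)}.$$

Now let $P$ be $\alpha$-adequate. If $\alpha$ is zero or a limit, then $P_\alpha\le_T\emptyset^{(\alpha)}\le_T P$, and we are done. If $\alpha=\beta+1$, then $P\gg\emptyset^{(\alpha)}\ge_T P_\beta'$. So $P$ computes $P_\beta'\oplus g$ for some $g\in\mathrm{DNC}_2(P_\beta')$. Use this $g$ in the last application of Lemma 4.3. ∎

## 5. Proofs of the basis theorems

*Proof of Theorem 1.* Let
$$\mathcal T=\{\tau_0\}\cup\{\tau_B:B\in\mathcal B\}\cup\{\tau_f:f\in\mathcal F\}.$$
By Lemmas 2.2 and 2.4, there is an $\alpha$-adequate $P$, computing no member of $\mathcal C$, such that $A$ is $\mathcal T$-generic over $(P,\mathrm{Fin})$. If $\alpha$ is zero or a limit, then $P=\emptyset^{(\alpha)}$.

Take an $\alpha$-system $(P,I,D,\mathcal O,\Theta)$ from Proposition 4.1. By Lemma 2.3, $A\cap D$ is $\mathcal T$-generic over $(P,I)$. Proposition 3.2 gives an infinite $H\subseteq A\cap D$ in $\bigcap\mathcal O$ satisfying (i)–(iii). By the definition of a system,
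$$H^{(\alpha)}\le_T H\oplus P.$$
Conclusions (1)–(3) follow from (i), (ii) and Lemma 2.2.

Now suppose $P=\emptyset^{(\alpha)}$. The class $\mathrm{DNC}_2(P)$ has no $P$-computable trace, because a trace $(s_n)$ computes the member $j\mapsto s_{j+1}(j)$. Every member of a class computes a trace of it, so (iii) gives (4).

Let $\mathrm{Kol}^P$ denote prefix-free complexity relative to $P$. The effective Hausdorff dimension of $Y$ relative to $P$ equals $\liminf_n\mathrm{Kol}^P(Y\restriction n)/n$; see [2]. If it is positive, then $Y$ belongs to one of the $\Pi^0_1(P)$ classes
$$\{Y:\forall n\ \ \mathrm{Kol}^P(Y\restriction n)\ge n/c-c\},\qquad c=1,2,\dots.$$
None of these has a $P$-computable trace, since the $n$-th string of such a trace would have complexity $O(\log n)$. So (iii) gives (5). ∎

*Proof of Corollary 4.* Put $P=\emptyset^{(\lambda)}$ and take a $\lambda$-system $(P,I,D,\mathcal O,\Theta)$. If $A$ is not $\{\tau_0\}$-generic over $(P,I)$, then $A$ belongs to a hereditary $\Pi^0_1(P)$ class $K$ that does not cover modulo $I$. In that case every class containing $\overline A$ covers modulo $I+K$.

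Thus one of $A,\overline A$ is $\{\tau_0\}$-generic over $(P,J)$ for some $P$-ideal $J\supseteq I$. Intersect that set with $D$ and finish as in the proof of Theorem 1, with $J$ in place of $I$. ∎

## 6. Optimality

Fix $Z$. Let $L_0,L_1,\dots$ list the nonempty hereditary $\Pi^0_1(Z)$ classes that do not cover modulo $\mathrm{Fin}$. The list need not be effective. Fix a strictly increasing function $h$ that eventually dominates every hyperarithmetic function.

A *block set* is a union $A=\bigcup_eF_e$ of finite sets such that
$$F_e\notin L_e\qquad\text{and}\qquad\min F_{e+1}>h(\max F_e).$$
The blocks $F_e$ are nonempty because $\emptyset\in L_e$. A block set belongs to no $L_e$, so it is $Z$-partition generic by Lemma 2.1.

Let $H$ be an infinite subset of a block set. An oracle *skips blocks of $H$* if, from each sufficiently large $x\in H$, it computes an element of a block later than the block of $x$.

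**Lemma 6.1.** *If $H^{(\alpha)}$ skips blocks of $H$, then $H^{(\alpha)}\ge_T\emptyset^{(\alpha+1)}$.*

*Proof.* An element of a later block exceeds $h(x)$. Since $H$ is infinite, $H^{(\alpha)}$ therefore computes a function majorizing $h$. This function bounds the halting time of $\Phi_j^{\emptyset^{(\alpha)}}(j)$ for all but finitely many of the $j$ for which that computation halts. Since $H^{(\alpha)}$ also computes $\emptyset^{(\alpha)}$, it computes $\emptyset^{(\alpha+1)}$. ∎

We use the connection between cohesiveness and PA degrees due to Jockusch and Stephan [5]. For each $\beta<\omega_1^{CK}$, approximating computations from $\emptyset^{(\beta+1)}$ gives colourings $c_{\beta,j}:\omega\to\{0,1\}$, computable in $\emptyset^{(\beta)}$ uniformly in $j$, such that
$$\Phi_j^{\emptyset^{(\beta+1)}}(j){\downarrow}=v\in\{0,1\}\quad\Longrightarrow\quad\lim_sc_{\beta,j}(s)=1-v.$$
Consequently, for $g\in2^\omega$,
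$$\forall j\ \ c_{\beta,j}^{-1}(g(j))\text{ is infinite}\quad\Longrightarrow\quad g\in\mathrm{DNC}_2(\emptyset^{(\beta+1)}). \tag{6.1}$$

**Lemma 6.2.** *Fix $\beta$. Suppose that, for each $j$, all but finitely many blocks of a block set $A$ are monochromatic for $c_{\beta,j}$. For every infinite $H\subseteq A$, at least one of the following holds.*

- (I) *$H^{(\beta)}$ skips blocks of $H$.*
- (II) *The limit $g_H(j)=\lim_{x\in H}c_{\beta,j}(x)$ exists for every $j$, and $g_H\le_T H^{(\beta+1)}$.*

*Proof.* Suppose some $c_{\beta,j}$ takes both values infinitely often on $H$. Given $x\in H$, use $H\oplus\emptyset^{(\beta)}$ to find $y>x$ in $H$ of the opposite colour. For sufficiently large $x$, this $y$ is in a later block, so (I) holds. Otherwise all the limits exist, and $(H\oplus\emptyset^{(\beta)})'\le_T H^{(\beta+1)}$ computes them. ∎

*Proof of Theorem 3.* List all the countably many colourings $c_{\beta,j}$, for $\beta<\omega_1^{CK}$ and $j\in\omega$, in one sequence. The first $e$ colourings partition any final segment of $\omega$ into finitely many cells. These cells cannot all belong to $L_e$, since $L_e$ does not cover modulo $\mathrm{Fin}$. We can therefore build a block set $A$ in which $F_e$ is monochromatic for each of the first $e$ colourings.

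Let $H\subseteq A$ be infinite, and let $\alpha=\beta+1$. In case (I) of Lemma 6.2, Lemma 6.1 gives $H^{(\alpha)}\ge_T\emptyset^{(\alpha+1)}\gg\emptyset^{(\alpha)}$. In case (II), $H^{(\alpha)}$ computes $g_H$, which belongs to $\mathrm{DNC}_2(\emptyset^{(\alpha)})$ by (6.1).

The last assertion of the theorem holds because some nonempty $\Pi^0_1(\emptyset^{(\alpha)})$ class consists of sets that are Martin-Löf random relative to $\emptyset^{(\alpha)}$. ∎

*Proof of Theorem 2.* Theorem 1 gives (a)⇒(b), and (b)⇒(c) is immediate.

Suppose (a) fails. Let $\gamma\le\alpha$ be least such that $Z$ is not $\gamma$-adequate; then $\gamma>0$. We construct a block set $A$ such that $H^{(\gamma)}$ skips blocks of $H$ for every infinite $H\subseteq A$. Since $H^{(\gamma)}\le_T H^{(\alpha)}$, Lemma 6.1 then shows that (c) fails.

**Case 1: $\gamma=\beta+1$.** Here $Z\ge_T\emptyset^{(\beta)}$, but $Z$ is not of PA degree over $\emptyset^{(\beta+1)}$.

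Suppose we must choose $F_e$ inside $[t,\infty)$. The colourings $c_{\beta,j}$ with $j<e$ partition $[t,\infty)$ into finitely many $Z$-computable cells. For at least one cell $N$, the class
$$L=\{Y:Y\cap N\in L_e\}$$
does not cover modulo $\mathrm{Fin}$. Otherwise each cell would be covered, up to a finite set, by finitely many members of $L_e$, and $L_e$ would cover.

For each $j$, one of the two sets $\{x\ge j:c_{\beta,j}(x)=v\}$, for $v\in\{0,1\}$, is therefore outside $L$. So, uniformly in $j$, the oracle $Z$ can find a colour $g(j)$ and a finite set
$$G_j\subseteq N\cap[j,\infty)\cap c_{\beta,j}^{-1}(g(j))\qquad\text{with}\qquad G_j\notin L_e.$$
Since $g\le_T Z$, we have $g\notin\mathrm{DNC}_2(\emptyset^{(\beta+1)})$. By (6.1), there is $j_e$ such that $c_{\beta,j_e}^{-1}(g(j_e))$ is finite. Put $F_e=G_{j_e}$. Then

- $F_e$ is monochromatic for $c_{\beta,j}$ for each $j<e$;
- $j_e\le\min F_e$, and $F_e$ lies in a finite colour class of $c_{\beta,j_e}$.

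Let $H$ be an infinite subset of the resulting block set, and apply Lemma 6.2. In case (I) we are done. In case (II), given $x\in H$, use $H^{(\gamma)}$ to find $y>x$ in $H$ such that
$$c_{\beta,j}(y)=g_H(j)\quad\text{for all }j\le x.$$
If $x\in F_e$, then $j_e\le x$, so $y$ lies in an infinite colour class of $c_{\beta,j_e}$. Hence $y\notin F_e$, and $y$ is in a later block.

**Case 2: $\gamma$ is a limit.** Here $Z\not\ge_T\emptyset^{(\gamma)}$.

We use the classical fact that there is a nondecreasing $f\le_T\emptyset^{(\gamma)}$ such that every function majorizing $f$ computes $\emptyset^{(\gamma)}$. Indeed, $\emptyset^{(\gamma)}$ is a $\Pi^0_2$ singleton [12, Chapter II]. Adjoining least witnesses makes it Turing equivalent to the unique path through a computable subtree of $\omega^{<\omega}$. By König's lemma, any function majorizing this path computes it. Let $f$ be the running maximum of the path.

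In particular, no $Z$-computable function eventually dominates $f$. For each $e$, no final segment of $\omega$ belongs to $L_e$, so $Z$ computes a function $g$ with $[n,g(n))\notin L_e$ for all $n$. It follows that $[n,f(n))\notin L_e$ for arbitrarily large $n$. We can thus build a block set whose blocks all have the form $[n,f(n))$.

If $x$ lies in the block $[n,f(n))$, then $f(x)\ge f(n)$. So any $y\in H$ with $y\ge f(x)$ lies in a later block. Hence $H\oplus f\le_T H^{(\gamma)}$ skips blocks of $H$. ∎

Theorem 3 concerns subsets of a prescribed side. It does not decide whether Corollary 4 holds at successor ordinals.
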